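# Directed Canonicity by Realizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Grodin, and Harper present the syntax of type theory inside simplicial homotopy type theory, with reductions as inequalities, and prove that every closed Boolean term reduces to true or false. Their proof transports computability witnesses along reductions by means of contravariant families, and it treats universes with the flat modality. We give a proof that needs neither. Each term receives a value in a discrete set, and a proposition closed under expansion relates the term to its value. Reduction leaves values unchanged, so expansion has no coherence laws to satisfy. The argument covers dependent functions, dependent pairs, dependent elimination of Booleans, and a hierarchy of universes.

## 1 Introduction

A proof by computability moves information against the direction of computation: a term that reduces to a computable term must itself be computable. When computability is a proposition, as in Tait's method [18], this closure under expansion is an easy lemma. When computability is structure, as in gluing proofs for dependent type theory [6, 9], expansion becomes an operation with laws of its own.

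Li, Grodin, and Harper [10] address this problem for a syntax in which the inequality $M\le N$ of simplicial type theory means that $M$ reduces to $N$. Writing $\ulcorner1\urcorner=\mathsf{true}$ and $\ulcorner0\urcorner=\mathsf{false}$, they prove *directed Boolean canonicity*:

$$\prod_{M:\mathsf{Tm}(\cdot,\mathsf{Bool})}\ \sum_{b:\{0,1\}} M\le\ulcorner b\urcorner .$$

They do so first for simple types [10, §3] and then for dependent types and universes [10, §4]. Their computability predicates are contravariant families [15, §8]. The proof uses the functoriality and universal property of contravariant transport, several closure theorems for contravariance, and a theorem on total spaces. For universes, it extends the meta-language with the flat modality and an axiom relating that modality to discreteness. We know of no other proof of their theorem. This paper starts from a question about that argument:

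> *How much of a computability witness has to move along a reduction?*

### 1.1 From Witnesses to Values

A witness at type $\mathsf{Bool}$ consists of a bit $b$ and a proof that $M\le\ulcorner b\urcorner$. Expansion changes the proof and leaves the bit alone. We maintain this separation at every type. A type is interpreted by a discrete set of *values* and a proposition $t\Vdash x$, read "the closed term $t$ realizes the value $x$", that is closed under expansion in $t$. The principle behind the construction is:

> *A redex and its contractum have the same value.*

Each reduction rule is then validated by an equation between values, such as $\pi_1(x,y)=x$. The data needed for a universe go into the values: a value of the universe is a code for a semantic type, and every term realizes it.

Relating terms to values is an old technique, going back to Plotkin's adequacy proof [14] and, for dependent types, Altenkirch's $\Lambda$-sets [2]. Our contribution is to show that it meets the requirements of the directed syntax, and that very little directed reasoning remains when it does.

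### 1.2 Contributions and Synopsis

1. **Two facts about inequalities.** Section 2 recalls the syntax and proves Lemma 2.2. No later proof mentions simplices or horns.
2. **Simple types.** Section 3 proves canonicity from the standard set model and one induction on propositions.
3. **Universes and dependency.** Section 4 proves canonicity for the full theory, without modal extensions of the meta-language.

Section 5 compares the two proofs and discusses earlier work.

## 2 Directed Syntax

### 2.1 Background on Simplicial Type Theory

We work in homotopy type theory with a directed interval $\mathbb I$, a bounded total order $(\mathbb I,\preceq,\mathsf i_0,\mathsf i_1)$ [15]. The type $x\le x'$ consists of the maps $\mathbb I\to X$ with endpoints $x$ and $x'$. Every function is therefore monotone, and inequalities in a product are componentwise. Put

$$\Delta^2=\{(s,t):\mathbb I^2\mid t\preceq s\},\qquad \Lambda^2_1=\{(s,t):\mathbb I^2\mid s=\mathsf i_1\ \lor\ t=\mathsf i_0\}.$$

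**Definition 2.1.** A set $X$ is a *preorder* if its inequality types are propositions and restriction $X^{\Delta^2}\to X^{\Lambda^2_1}$ is an equivalence. The second condition, the Segal condition, gives transitivity. A set $X$ is *discrete* if every map $\mathbb I\to X$ is constant.

These are the classes $\mathcal U_p$ and $\mathcal U_s$ of [10]. As in that paper, we assume that $\{0,1\}$ is discrete and leave the universe levels of the meta-language implicit. We use the following standard facts.

- Preorders are closed under dependent products and pullbacks. Indeed, each defining condition says that a map between mapping types into $X$ is an equivalence or an embedding, and such conditions are preserved by limits.
- Discrete sets are the types that are null for $\mathbb I$ and the circle $S^1$. Nullification is a modality [16, §2]. Thus discrete sets are closed under dependent products and sums. Also, every type $X$ has a map $\langle-\rangle:X\to\pi_0X$ to a discrete set, along which every map from $X$ to a discrete set extends uniquely.
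- A map into a discrete set sends inequalities to equalities.
- Finite sets and $\mathbb N$ are discrete. For a path $p$ in such a set, deciding whether $p(i)=p(\mathsf i_0)$ gives a map $\mathbb I\to\{0,1\}$, which must be constant.

Call a subtype $P$ of $X$ *down-closed* if $x'\le x$ and $x\in P$ imply $x'\in P$.

**Lemma 2.2.**

(a) A down-closed subtype of a preorder is a preorder, with the induced order.

(b) If $D$ is a discrete set and each $Y_d$ is a preorder, then $\sum_{d:D}Y_d$ is a preorder. In it, $(d,y)\le(d',y')$ holds exactly when $d=d'$ and $y\le y'$. In particular, discrete sets are preorders.

*Proof.* Let $J$ be $\mathbb I$ or $\Delta^2$, with last vertex $\top$. Every $z:J$ satisfies $z\le\top$, by the path $i\mapsto\max(z,i)$, taken coordinatewise.

(a) It follows that a map $J\to X$ lands in the subtype as soon as its last vertex does. For $J=\mathbb I$, this says that the order is the induced one. For $J=\Delta^2$, it says that the unique filler of a horn in the subtype lies in the subtype.

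(b) Every map from $\mathbb I$, $\Delta^2$, or $\Lambda^2_1$ to $D$ is constant. For $\Delta^2$ this follows from $z\le\top$, and $\Lambda^2_1$ is the union of two edges with a common vertex. Hence the canonical map $\sum_d (Y_d)^J\to(\sum_dY_d)^J$ is an equivalence for each of these three shapes $J$, compatibly with restriction. The case of $\mathbb I$ describes the order, and the other two give the Segal condition. A sum of sets over a set is a set. ∎

### 2.2 Directed Categories with Families

A *model* is a category with families in which contexts and the types $\mathsf{Ty}_n(\Gamma)$ of each level $n$ form discrete sets, while substitutions $\mathsf{Sub}(\Delta,\Gamma)$ and terms $\mathsf{Tm}(\Gamma,A)$ form preorders [10, §§2, 4]. We write:

- $\mathsf{Ty}(\Gamma)$ for $\sum_n\mathsf{Ty}_n(\Gamma)$;
- $\cdot$ for the empty context and $\Gamma.A$ for context extension;
- $\mathsf p$ for weakening and $\mathsf q$ for the last variable;
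- $\sigma^+$ for $(\sigma\circ\mathsf p,\mathsf q)$.

A model carries the following formers, with their usual typing rules.

| Type | Operations | Reductions |
|---|---|---|
| $\Pi AB$ | $\mathsf{lam},\mathsf{app}$ | $\mathsf{app}(\mathsf{lam}\,N,M)\le N[\mathsf{id},M]$ |
| $\Sigma AB$ | $\mathsf{pair},\mathsf{fst},\mathsf{snd}$ | $\mathsf{fst}(\mathsf{pair}(M,N))\le M$ and $\mathsf{snd}(\mathsf{pair}(M,N))\le N$ |
| $\mathsf{Bool}$ | $\mathsf{true},\mathsf{false},\mathsf{if}$ | $\mathsf{if}(C,N_1,N_0,\ulcorner b\urcorner)\le N_b$ |
| $\mathsf U_n:\mathsf{Ty}_{n+1}$ | $\mathsf{El},\mathsf{Code}$ | $\mathsf{El}(\mathsf{Code}\,A)\le A$ |

The level of $\Pi AB$ and $\Sigma AB$ is the maximum of the levels of $A$ and $B$. Booleans are available at every level, and the motive $C$ is a type over $\Gamma.\mathsf{Bool}$. The operations $\mathsf{El}$ and $\mathsf{Code}$ pass between $\mathsf{Tm}(\Gamma,\mathsf U_n)$ and $\mathsf{Ty}_n(\Gamma)$. Any of the following $\eta$-reductions may be added:

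$$\mathsf{lam}(\mathsf{app}(F[\mathsf p],\mathsf q))\le F,\qquad \mathsf{pair}(\mathsf{fst}\,P,\mathsf{snd}\,P)\le P,\qquad \mathsf{Code}(\mathsf{El}\,M)\le M .$$

The laws of substitution, including its commutation with every former, are equations. Since types are discrete, a reduction between types is also an equation. In particular, $M\le M'$ implies $B[\mathsf{id},M]=B[\mathsf{id},M']$, which makes the reduction for $\mathsf{snd}$ well typed. Transport along an equation in a set does not depend on the proof of that equation, and we suppress such transports.

The *syntax* $\mathcal S$ is the initial model. We use nothing about it except this defining property.

## 3 Canonicity for Simple Types

In the non-dependent theory, types are trees built from $\mathsf{Bool}$, $\times$, and $\Rightarrow$, and contexts are lists of types. Substitutions and terms form the initial family of preorders with the non-dependent versions of the operations and reductions above.

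In [10, §3] these types are indexed by contexts. We read the sorts of that quotient syntax as sets, as usual. Substitution commutes with each former, so induction identifies the types in every context with these trees, and the two presentations agree.

### 3.1 Values and Realizers

Put $|\mathsf{Bool}|=\{0,1\}$, $|A\times B|=|A|\times|B|$, and $|A\Rightarrow B|=(|A|\to|B|)$, and interpret contexts by products. All these sets are discrete, so the function sets between them are preorders. With the standard operations they form a model, in which every reduction holds as an equation. Initiality gives $|M|:|\Gamma|\to|A|$ for each term, and similarly $|\sigma|$ for each substitution.

Define a proposition relating closed terms to values by recursion on types, and extend it to contexts:

$$\begin{aligned}
t\Vdash_{\mathsf{Bool}}b&\iff t\le\ulcorner b\urcorner,\\
t\Vdash_{A\times B}(x,y)&\iff \mathsf{fst}\,t\Vdash_Ax\ \text{ and }\ \mathsf{snd}\,t\Vdash_By,\\
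t\Vdash_{A\Rightarrow B}f&\iff \mathsf{app}(t,u)\Vdash_Bf(x)\ \text{ whenever }u\Vdash_Ax,\\
\gamma\Vdash_{\Gamma.A}(g,x)&\iff \mathsf p\circ\gamma\Vdash_\Gamma g\ \text{ and }\ \mathsf q[\gamma]\Vdash_Ax .
\end{aligned}$$

At the empty context the relation always holds. Each relation is closed under expansion, meaning that $t'\le t$ and $t\Vdash x$ imply $t'\Vdash x$. This follows by induction, using transitivity at $\mathsf{Bool}$ and monotonicity in the other clauses.

### 3.2 The Fundamental Theorem

Call $M$ *adequate* if $\gamma\Vdash g$ implies $M[\gamma]\Vdash|M|g$. Call $\sigma$ adequate if $\gamma\Vdash g$ implies $\sigma\circ\gamma\Vdash|\sigma|g$.

**Theorem 3.1.** Every term and substitution is adequate.

*Proof.* If $M'\le M$, then $|M'|=|M|$ by discreteness, and $M'[\gamma]\le M[\gamma]$. So adequacy is down-closed, and the same holds for substitutions. By Lemma 2.2(a), the adequate terms and substitutions form preorders with the induced order. If they are closed under the operations, they inherit all equations and reductions and form a submodel. By initiality, that submodel is the whole syntax.

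Closure under the substitution operations, $\mathsf{fst}$, $\mathsf{snd}$, $\mathsf{app}$, $\mathsf{true}$, and $\mathsf{false}$ is immediate from the definition of $\Vdash$ and the substitution laws. The other three cases use expansion. Fix $\gamma\Vdash g$.

- We have $\mathsf{fst}(\mathsf{pair}(M,N)[\gamma])\le M[\gamma]\Vdash|M|g$, and likewise for $\mathsf{snd}$.
- If $u\Vdash x$, then $\mathsf{app}((\mathsf{lam}\,N)[\gamma],u)\le N[\gamma,u]\Vdash|N|(g,x)$.
- If $b=|T|g$, then $T[\gamma]\le\ulcorner b\urcorner$. Hence $\mathsf{if}(C,N_1,N_0,T)[\gamma]\le N_b[\gamma]\Vdash|N_b|g$. ∎

**Corollary 3.2 (Directed Boolean canonicity for simple types).** Every closed Boolean term $M$ satisfies $M\le\ulcorner b\urcorner$, where $b=|M|(\ast)$.

*Proof.* Apply adequacy to the identity substitution on the empty context. ∎

## 4 Universes and Dependency

With universes, $\Vdash$ can no longer be defined by recursion on syntactic types, and semantic types must form a discrete set. We meet both demands with a type of codes. Values and realizability are now constructed together, in one model.

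### 4.1 Candidates

Write $\mathsf{Tm}(A)$ for $\mathsf{Tm}(\cdot,A)$, and let $\mathsf{Cl}=\sum_{A:\mathsf{Ty}(\cdot)}\mathsf{Tm}(A)$ be the type of all closed terms. By Lemma 2.2(b), $\mathsf{Cl}$ is a preorder, and an inequality in it is an inequality between terms of the same type.

**Definition 4.1.** A *candidate* $c$ is a discrete set $|c|$ with a proposition-valued relation $\Vdash_c$ between $\mathsf{Cl}$ and $|c|$ that is closed under expansion. For a closed type $A$, the type of *arguments* is

$$\mathsf{Arg}(A,c)=\{(u,x):\mathsf{Tm}(A)\times|c|\ \mid\ u\Vdash_cx\}.$$

A candidate is not attached to any syntactic type, so type conversion has no effect on it. The type $\mathsf{Arg}(A,c)$ is down-closed in $\mathsf{Tm}(A)\times|c|$, so it is a preorder with the induced order. Its second projection extends to a map $\mathsf{val}:\pi_0\mathsf{Arg}(A,c)\to|c|$.

We need four constructions of candidates. In the second, $X$ is a discrete set. The last two take syntactic types $A:\mathsf{Ty}(\cdot)$ and $B:\mathsf{Ty}(\cdot.A)$, a candidate $c$, and a family $d$ of candidates indexed by $\pi_0\mathsf{Arg}(A,c)$.

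- $\mathbf{Bool}$ has values $\{0,1\}$, and $t\Vdash b$ means $t\le\ulcorner b\urcorner$.
- $\nabla X$ has values $X$, and $t\Vdash x$ always holds.
- $\mathbf{Pi}(A,B,c,d)$ has values $\prod_{w:\mathsf{Arg}(A,c)}|d\langle w\rangle|$. Here $t\Vdash f$ means that $t$ has type $\Pi AB$ and that, for every argument $w=(u,x)$,
$$\mathsf{app}(t,u)\Vdash_{d\langle w\rangle}f(w).$$
- $\mathbf{Sg}(A,B,c,d)$ has values $\sum_{k:\pi_0\mathsf{Arg}(A,c)}|d(k)|$. Here $t\Vdash(k,y)$ means that $t$ has type $\Sigma AB$ and
$$\mathsf{fst}\,t\Vdash_c\mathsf{val}\,k,\qquad \langle\mathsf{fst}\,t,\mathsf{val}\,k\rangle=k,\qquad \mathsf{snd}\,t\Vdash_{d(k)}y .$$

The operations $\mathsf{app}$, $\mathsf{fst}$, and $\mathsf{snd}$ in these clauses are the ones for the given $A$ and $B$, so we never need injectivity of $\Pi$ or $\Sigma$. The family $d$ depends on the argument term because its members may mention closed instances of $B$. A pair value records only the image $k$ of its first component in $\pi_0$, which keeps the set of values discrete.

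**Lemma 4.2.** These four constructions yield candidates.

*Proof.* The value sets are discrete by closure under products and sums. The relations are propositions because types form a set and $\mathsf{Cl}$ is a preorder.

Let $t'\le t$, so that $t'$ and $t$ have the same type. Expansion is transitivity for $\mathbf{Bool}$ and is trivial for $\nabla X$. For $\mathbf{Pi}$, use $\mathsf{app}(t',u)\le\mathsf{app}(t,u)$. For $\mathbf{Sg}$, the first and third conditions follow from the monotonicity of $\mathsf{fst}$ and $\mathsf{snd}$ as maps into $\mathsf{Cl}$. The second follows because $(\mathsf{fst}\,t',\mathsf{val}\,k)\le(\mathsf{fst}\,t,\mathsf{val}\,k)$ in $\mathsf{Arg}(A,c)$, and $\langle-\rangle$ identifies these two arguments. ∎

### 4.2 A Discrete Set of Codes

Suppose that discrete sets $\mathsf V_m$, each with a decoding into candidates, have been defined for $m<n$. Define the type $\mathsf V_n$ of *codes* and its decoding $\mathsf{dec}$ by induction-recursion [7]:

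| Code | Parameters | Decoding |
|---|---|---|
| $\mathsf{bool}$ | | $\mathbf{Bool}$, for the Booleans of level $n$ |
| $\mathsf{univ}_m$ | $m<n$ | $\nabla\mathsf V_m$ |
| $\mathsf{up}_m(a)$ | $m<n$ and $a:\mathsf V_m$ | $\mathsf{dec}\,a$ |
| $\mathsf{pi}(A,B,a,h)$ | as below | $\mathbf{Pi}(A,B,\mathsf{dec}\,a,\mathsf{dec}\circ h)$ |
| $\mathsf{sg}(A,B,a,h)$ | as below | $\mathbf{Sg}(A,B,\mathsf{dec}\,a,\mathsf{dec}\circ h)$ |

In the last two rows, $A:\mathsf{Ty}(\cdot)$, $B:\mathsf{Ty}(\cdot.A)$, $a:\mathsf V_n$, and $h:\pi_0\mathsf{Arg}(A,\mathsf{dec}\,a)\to\mathsf V_n$. From now on we omit $\mathsf{dec}$. We also omit $\mathsf{up}$, which is inserted whenever a parameter of $\mathsf{pi}$ or $\mathsf{sg}$ has a lower level.

Induction-recursion is only a convenience. One may instead define an inductive family $G(c)$ indexed by candidates, with one constructor for each row, and take $\mathsf V_n=\sum_cG(c)$ with the first projection as decoding. This well-known encoding uses one universe of the meta-language for each object level.

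The next lemma completes the recursion on $n$.

**Lemma 4.3.** $\mathsf V_n$ is a discrete set.

*Proof.* Let $J$ range over $\mathbb I$ and $S^1$, with base points. Call $x:X$ *rigid* if the type of pointed maps $J\to(X,x)$ is contractible for both choices of $J$. These types are the fibers of evaluation $X^J\to X$, so $X$ is a discrete set exactly when all its points are rigid. Rigidity has two closure properties.

1. If $x$ is rigid in $X$ and $y$ is rigid in $Y(x)$, then $(x,y)$ is rigid in $\sum_xY(x)$. A pointed map into the sum is a pointed map into $X$ with a pointed section over it. Contracting the first to the constant map leaves a pointed map into $(Y(x),y)$.
2. A dependent function with rigid values is rigid, by exchanging the order of arguments.

By case analysis, $\mathsf V_n$ is equivalent to the sum, over its finitely many constructors, of their parameter types. We show by induction that every code is rigid. Its constructor tag and any parameters from $\mathsf{Ty}$ or an earlier $\mathsf V_m$ are rigid, since they lie in discrete sets. For $\mathsf{pi}$ and $\mathsf{sg}$, the induction hypothesis makes $a$ and every $h(k)$ rigid, so $h$ is rigid by (2). The code is then rigid by (1). ∎

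### 4.3 Semantics of the Judgmental Structure

We define a structure $\mathcal G$ in which each object has a syntactic part, marked $\circ$, and a semantic part, marked $\bullet$.

- A **context** is a syntactic context $\Gamma^\circ$ and a preorder $\Gamma^\bullet$ of *environments*, with a map $e\mapsto e^\circ$ from $\Gamma^\bullet$ to $\mathsf{Sub}(\cdot,\Gamma^\circ)$.
- A **substitution** from $\Delta$ to $\Gamma$ is a syntactic substitution $\sigma^\circ$ and a map $\sigma^\bullet:\Delta^\bullet\to\Gamma^\bullet$ with $(\sigma^\bullet e)^\circ=\sigma^\circ\circ e^\circ$.
- A **type** of level $n$ is a syntactic type $A^\circ:\mathsf{Ty}_n(\Gamma^\circ)$ and a map $A^\bullet:\Gamma^\bullet\to\mathsf V_n$. No condition relates the two.
- A **term** of type $A$ is a syntactic term $M^\circ:\mathsf{Tm}(\Gamma^\circ,A^\circ)$ and a map $M^\bullet:\prod_e|A^\bullet e|$ such that $M^\circ[e^\circ]\Vdash_{A^\bullet e}M^\bullet e$ for all $e$.

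Write $A_e=A^\circ[e^\circ]$ and $M_e=M^\circ[e^\circ]$ for the closed instances. Each term supplies an argument

$$\widehat M e=(M_e,M^\bullet e):\mathsf{Arg}(A_e,A^\bullet e).$$

**Lemma 4.4.** In $\mathcal G$, types form discrete sets, and substitutions and terms form preorders. For terms, $M\le N$ holds exactly when $M^\circ\le N^\circ$ and $M^\bullet=N^\bullet$.

*Proof.* Types form a product of discrete sets, by Lemma 4.3. Substitutions form an equalizer of maps between preorders. Terms form a subtype of the product of the preorder $\mathsf{Tm}(\Gamma^\circ,A^\circ)$ with the discrete set $\prod_e|A^\bullet e|$. This subtype is down-closed by expansion, so Lemma 2.2(a) applies. ∎

On syntactic parts, every operation of $\mathcal G$ will be the corresponding operation of $\mathcal S$. By Lemma 4.4, it therefore remains to give the semantic parts, to check that values are realized, and to check that *the two sides of each equation or reduction have equal semantic parts*.

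Identity and composition are those of functions. Put

$$A[\sigma]^\bullet=A^\bullet\circ\sigma^\bullet,\qquad M[\sigma]^\bullet=M^\bullet\circ\sigma^\bullet .$$

The latter is realized because $M[\sigma]_e=M_{\sigma^\bullet e}$. The empty context has a single environment $\ast$, with $\ast^\circ=\mathsf{id}$, and is terminal. Context extension is given by

$$(\Gamma.A)^\bullet=\sum_{e:\Gamma^\bullet}\mathsf{Arg}(A_e,A^\bullet e),\qquad (e,u,x)^\circ=(e^\circ,u).$$

This is a preorder. It is the pullback of $\sum_{(A',a)}\mathsf{Arg}(A',a)$ along the map $e\mapsto(A_e,A^\bullet e)$ into the discrete set $\mathsf{Ty}(\cdot)\times\mathsf V_n$, and that sum is a preorder by Lemma 2.2(b). Finally, put

$$\mathsf p^\bullet(e,u,x)=e,\qquad \mathsf q^\bullet(e,u,x)=x,\qquad (\sigma,M)^\bullet e=(\sigma^\bullet e,\widehat Me).$$

The closed instance of $\mathsf q$ at $(e,u,x)$ is $u$. So $\mathsf q$ is realized, and $\widehat{\mathsf q}(e,w)=w$. The laws of a category with families now follow from those for function composition and pairing.

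### 4.4 Semantics of the Type Formers

For a type $B$ over $\Gamma.A$ and $e:\Gamma^\bullet$, write $B_e=B^\circ[(e^\circ)^+]$. By Lemma 4.3, the map $w\mapsto B^\bullet(e,w)$ extends uniquely to a map $\widetilde B_e$ on $\pi_0\mathsf{Arg}(A_e,A^\bullet e)$. Thus $\widetilde B_e\langle w\rangle=B^\bullet(e,w)$. Note also that $B[\mathsf{id},M]^\bullet e=B^\bullet(e,\widehat Me)$.

**Functions.** Put

$$\begin{aligned}
(\Pi AB)^\bullet e&=\mathsf{pi}(A_e,B_e,A^\bullet e,\widetilde B_e),\\
(\mathsf{lam}\,N)^\bullet e&=\lambda w.\,N^\bullet(e,w),\\
\mathsf{app}(F,M)^\bullet e&=F^\bullet e\,(\widehat Me).
\end{aligned}$$

Application is realized by the definition of $\mathbf{Pi}$. Abstraction is realized by expansion, since for $w=(u,x)$,

$$\mathsf{app}((\mathsf{lam}\,N)_e,u)\le N^\circ[e^\circ,u]\Vdash N^\bullet(e,w).$$

Both sides of the $\beta$-reduction have value $N^\bullet(e,\widehat Me)$. Both sides of the $\eta$-reduction have value $F^\bullet e$, because $\widehat{\mathsf q}(e,w)=w$.

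**Pairs.** Writing $P^\bullet e=(k,y)$, put

$$\begin{aligned}
(\Sigma AB)^\bullet e&=\mathsf{sg}(A_e,B_e,A^\bullet e,\widetilde B_e),&(\mathsf{fst}\,P)^\bullet e&=\mathsf{val}\,k,\\
\mathsf{pair}(M,N)^\bullet e&=(\langle\widehat Me\rangle,N^\bullet e),&(\mathsf{snd}\,P)^\bullet e&=y .
\end{aligned}$$

The hypothesis $P_e\Vdash(k,y)$ says that both projections are realized and that $\langle\widehat{\mathsf{fst}\,P}\,e\rangle=k$. This equation puts $y$ in the required set $|B^\bullet(e,\widehat{\mathsf{fst}\,P}\,e)|$. It also shows that $\mathsf{pair}(\mathsf{fst}\,P,\mathsf{snd}\,P)$ has value $(k,y)$, which validates $\eta$.

For pairing, let $t=\mathsf{pair}(M_e,N_e)$ and $k=\langle\widehat Me\rangle$, so that $\mathsf{val}\,k=M^\bullet e$. The reduction $\mathsf{fst}\,t\le M_e$ gives $\mathsf{fst}\,t\Vdash\mathsf{val}\,k$. It also gives $(\mathsf{fst}\,t,\mathsf{val}\,k)\le\widehat Me$, whence $\langle\mathsf{fst}\,t,\mathsf{val}\,k\rangle=k$. The reduction $\mathsf{snd}\,t\le N_e$ gives $\mathsf{snd}\,t\Vdash N^\bullet e$. So the pair is realized. Its projections have values $M^\bullet e$ and $N^\bullet e$, which validates both $\beta$-reductions.

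**Booleans.** Put $\mathsf{Bool}^\bullet e=\mathsf{bool}$ and $\ulcorner b\urcorner^\bullet e=b$. These values are realized by reflexivity. For the eliminator, put

$$\mathsf{if}(C,N_1,N_0,T)^\bullet e=N_b^\bullet e,\qquad\text{where }b=T^\bullet e .$$

We know that $T_e\le\ulcorner b\urcorner$, and hence $\widehat Te\le(\ulcorner b\urcorner,b)$. Codes are discrete, so $C^\bullet(e,\widehat Te)=C^\bullet(e,\ulcorner b\urcorner,b)$, and $N_b^\bullet e$ lies in the required set. It is realized by expansion along

$$\mathsf{if}(C_e,(N_1)_e,(N_0)_e,T_e)\ \le\ \mathsf{if}(C_e,(N_1)_e,(N_0)_e,\ulcorner b\urcorner)\ \le\ (N_b)_e ,$$

where the first step is monotonicity of a map $\mathsf{Tm}(\mathsf{Bool})\to\mathsf{Cl}$. The two sides of each $\beta$-reduction have the same value by definition.

**Universes.** Put

$$\mathsf U_n^\bullet e=\mathsf{univ}_n,\qquad(\mathsf{El}\,M)^\bullet=M^\bullet,\qquad(\mathsf{Code}\,A)^\bullet=A^\bullet .$$

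These are well typed because $|\mathsf{univ}_n|=\mathsf V_n$. The realizability condition for $\mathsf{Code}$ is trivial. On semantic parts $\mathsf{El}$ and $\mathsf{Code}$ are identities, so both reductions hold.

**Substitution laws.** Each clause above computes a code or value at $e$ solely from the instances, codes, and values of its premises at $e$, or at $(e,w)$ for premises under a binder. Substituting $\sigma$ in a premise replaces these data by the data at $\sigma^\bullet e$. Under a binder the same is true, since

$$(\sigma^+)^\bullet(e,w)=(\sigma^\bullet e,w),\qquad B[\sigma^+]_e=B_{\sigma^\bullet e}.$$

Hence both sides of each substitution law evaluate at $e$ to the same clause, applied at $\sigma^\bullet e$.

**Non-dependent formers.** If $\times$ and $\Rightarrow$ are kept as separate primitives, add second copies of the codes $\mathsf{sg}$ and $\mathsf{pi}$. In these copies $B$ is a closed type, and realizability refers to the non-dependent operations. Interpret the formers as above, with $\widetilde B_e$ constant at $B^\bullet e$. The verifications are unchanged. A non-dependent $\mathsf{if}$ uses the same clause as the dependent one.

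### 4.5 Canonicity via the Fundamental Theorem

We have verified every requirement on a model except that the contexts of $\mathcal G$ form a discrete set. The standard passage to telescopes [5] supplies this last one.

**Theorem 4.5 (Fundamental theorem).** There is a structure-preserving map $\llbracket-\rrbracket:\mathcal S\to\mathcal G$ whose composite with $(-)^\circ$ is the identity.

*Proof.* Define discrete sets $T_k$, with maps $\lfloor-\rfloor$ to the contexts of $\mathcal G$, by recursion on $k$:

$$T_0=1,\quad\lfloor\ast\rfloor=\cdot\,,\qquad\qquad T_{k+1}=\sum_{\theta:T_k}\mathsf{Ty}_{\mathcal G}\lfloor\theta\rfloor,\quad\lfloor\theta,A\rfloor=\lfloor\theta\rfloor.A .$$

Let $\mathcal G'$ have the discrete set $\sum_kT_k$ as its contexts. It inherits substitutions, types, terms, and their operations from $\mathcal G$ through $\lfloor-\rfloor$. The signature has no equations between contexts, so $\mathcal G'$ is a model. Initiality gives a morphism $\mathcal S\to\mathcal G'$, and it makes the composite $\mathcal S\to\mathcal G'\to\mathcal G\to\mathcal S$ the identity. ∎

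**Corollary 4.6 (Directed Boolean canonicity).** In the theory with dependent functions, dependent pairs, Booleans, and universes, with or without the $\eta$-reductions, every $M:\mathsf{Tm}(\cdot,\mathsf{Bool})$ satisfies $M\le\ulcorner b\urcorner$ for a unique $b:\{0,1\}$.

*Proof.* Let $b=\llbracket M\rrbracket^\bullet(\ast)$. The syntactic part of $\llbracket M\rrbracket$ is $M$, so $M\Vdash_{\mathsf{bool}}b$. This says that $M\le\ulcorner b\urcorner$ in $\mathsf{Cl}$, and hence in $\mathsf{Tm}(\mathsf{Bool})$ by Lemma 2.2(b). If also $M\le\ulcorner b'\urcorner$, then monotonicity of $\llbracket-\rrbracket$ and Lemma 4.4 give $b=b'$. ∎

## 5 Conclusion, Discussion, and Related Work

Directed canonicity follows from ordinary closure under expansion once the data in a computability witness are separated from the proposition that ties them to a term.

### 5.1 Comparison with Contravariant Gluing

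The directed syntax, the theorem, and the overall plan of gluing and initiality are due to Li, Grodin, and Harper [10]. At $\mathsf{Bool}$, our type $\sum_x t\Vdash x$ is exactly their computability predicate. The proofs differ in three places.

First, they validate a reduction by building a dependent inequality between witnesses, using the universal property of contravariant transport. We compare two values for equality. Lemma 2.2 is the only part of our proof that concerns the Segal condition, and no result on contravariant families is used.

Second, their universe is a type of predicates, made discrete by the flat modality of [8]. This affects the definition of every context and type former. Our codes are discrete by structural induction, so the theorem holds without the modality or its axiom.

Third, their predicates are indexed by syntactic types, so dependent pairs and the dependent eliminator require an invariance argument that passes through type conversion. Our candidates are not so indexed, and invariance is the fact that a map into a discrete set sends inequalities to equalities.

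Their construction has an advantage beyond canonicity. Its universe admits arbitrary contravariant predicates, which they use for binary parametricity [10, §5]. Our universe is closed, and we do not reprove that separate result. Their simply typed proof is also mechanized, whereas the proofs here are not.

### 5.2 Realizability and Adequacy

Section 3 follows the pattern of computational adequacy [14]. Candidates are closely related to the $\Lambda$-sets of Altenkirch [2] and of Melliès and Werner [12], which equip a set with a saturated realizability relation on raw terms. Giving a universe the trivial realizability relation comes from Luo's $\omega$-set model [11]. Najmaei and van der Weide [13] use Luo's construction to obtain universes of assemblies in homotopy type theory.

Closed universes of codes are familiar from logical relations for dependent types [1], and Altenkirch and Kaposi [3] use an inductive-recursive universe to interpret set-truncated syntax. The adaptations specific to the directed setting are the use of down-closed subtypes to obtain preorders, the use of $\pi_0$ in pair values, and the proof that codes are discrete.

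### 5.3 Other Canonicity Proofs

Coquand [6] and Kaposi, Huber, and Sattler [9] prove canonicity up to judgmental equality by gluing. Schaefer, He, and New [17] organize such arguments for simply typed calculi with displayed categories. Bond and New [4] prove operational canonicity for simply typed call-by-push-value with a logical relation closed under anti-reduction. There, reduction is a separately defined relation on terms. In the setting of [10] it is the inequality of the syntax itself, so every model must have preorders of terms and, with universes, discrete sets of types. Lemmas 2.2 and 4.3 are what allow a classical realizability argument to meet those requirements.
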